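\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\Jac}{\mathrm{Jac}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\wt}{\widetilde}
\newcommand{\hPsi}{\widehat\Psi}

\begin{document}
\title{Julia and Fatou sets of quasi-hyperbolic H\'enon maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A complex H\'enon map has a Julia set $J$ defined by non-normality, and a Julia set $J^\star\subset J$ defined as the closure of the saddle points. We prove that $J=J^\star$ for every quasi-expanding or quasi-contracting H\'enon map, whatever its Jacobian. For quasi-hyperbolic maps we also determine the Fatou set: there are finitely many sinks, their basins fill the interior of $K^+$, and no Fatou component wanders. The sets $J^\pm$ have volume zero, and the unstable slices satisfy a John condition. This answers four questions of Bedford.

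When the Jacobian has modulus at most one, we show that $J=J^\star$ already follows from a two-dimensional version of the topological Collet--Eckmann condition, which puts no bound on the folding of unstable manifolds.
\end{abstract}

\section{Introduction}

For a polynomial in one variable, the set where the iterates fail to be normal is the closure of the repelling periodic points. For a complex H\'enon map $f$ these two descriptions give two definitions. Let $K^+$ and $K^-$ be the sets of points with bounded forward and backward orbits, and write $K=K^+\cap K^-$ and $J^\pm=\partial K^\pm$. The first Julia set is $J=J^+\cap J^-$. The second is the closure $J^\star$ of the saddle periodic points, which by \cite{BLS} is the support of the measure of maximal entropy. One always has $J^\star\subset J$, and it is a long-standing problem to decide when the two sets agree.

If $J$ is a hyperbolic set, then \cite{BS1} gives a complete picture: $J=J^\star$, the interior of $K^+$ consists of the basins of finitely many sinks, and $J^\pm$ are made of stable and unstable manifolds. The natural class to consider next is that of the \emph{quasi-hyperbolic} maps of \cite{BS8}, the counterpart of the semi-hyperbolic polynomials of \cite{CJY}. A map is quasi-expanding when the unstable manifolds of its saddle points fold only to a bounded degree. It is quasi-contracting when the same holds for the stable manifolds, and quasi-hyperbolic when both hold. Tangencies are allowed. These conditions refer only to $J^\star$, and their global consequences have been hard to obtain.

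Building on an incomplete argument in \cite{F}, Guerini and Peters \cite{GP} proved that $J=J^\star$ for quasi-hyperbolic maps that are substantially dissipative, meaning that $|\Jac(f)|<\deg(f)^{-2}$. Under the same bound, Lyubich and Peters \cite{LP} proved the equality and described the Fatou set for maps with a dominated splitting on $J$. Dujardin \cite{D2} removed the bound for maps that are hyperbolic on $J^\star$, and remarked that his method seems to need the full strength of that assumption. In the problem list \cite[Questions 20--23]{X}, Bedford asks the following about a quasi-hyperbolic map. Is the interior of $K^+$ a finite union of basins of sinks? Is $J=J^\star$? Are there no wandering Fatou components? Do the unstable slices satisfy a John-type condition?

We show that all four answers are positive. For the equality of the Julia sets, half of the hypothesis is enough.

\begin{theorem}\label{thm:main}
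Let $f$ be a H\'enon map that is quasi-expanding or quasi-contracting. Then $J=J^\star$.
\end{theorem}

Nothing is assumed about the Jacobian, so Theorem \ref{thm:main} contains the main results of both \cite{GP} and \cite{D2}. In the next statement the bound on the Jacobian is only a normalization, since $f$ can be replaced by $f^{-1}$.

\begin{theorem}\label{thm:fatou}
Let $f$ be a quasi-hyperbolic H\'enon map with $|\Jac(f)|\le 1$.
\begin{itemize}
\item[(i)] The map $f$ has finitely many sinks, and the interior of $K^+$ is the union of their basins. In particular there are no wandering Fatou components, and $K^+$ has empty interior if $|\Jac(f)|=1$.
\item[(ii)] The set $J^+$ is the union of the stable manifolds $W^s(x)$, $x\in J$. The set $J^-$ is the union of the sinks and the unstable manifolds $W^u(x)$, $x\in J$.
\item[(iii)] The sets $J^+$ and $J^-$ have volume zero.
\end{itemize}
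\end{theorem}

Some hypothesis is needed in (i), since H\'enon maps with wandering Fatou components exist \cite{BB}. The John condition was established for hyperbolic maps in \cite{BS7} and \cite{DL2}. It too needs only quasi-expansion.

\begin{theorem}\label{thm:john}
Let $f$ be quasi-expanding. There is a constant $c>0$ with the following property. Let $x\in J$, let $\xi:\C\to W^u(x)$ be an injective parametrization, and let $\Omega=\C\setminus\xi^{-1}(K^+)$. Then every point of $\Omega$ is joined to infinity by a path $\gamma$ in $\Omega$, parametrized by arc length, such that $\dist(\gamma(\tau),\partial\Omega)\ge c\tau$ for all $\tau\geq0$.
\end{theorem}

Bedford also asks \cite[Question 24]{X} whether the external rays land when $f$ is dissipative and $J$ is connected, and whether $J$ is then a finite quotient of the solenoid. We prove landing in Corollary \ref{cor:rays}. We do not settle the question about the solenoid.

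Our method does not depend on bounded folding in an essential way. For a rational map, the topological Collet--Eckmann condition is equivalent to the exponential shrinking of preimages of small disks \cite{PRS}, and it is much weaker than semi-hyperbolicity. It has a direct analogue for H\'enon maps. Given a saddle point $p$ and $x\in W^u(p)$, let $W^u_r(x)$ be the component of $W^u(p)\cap B(x,r)$ that contains $x$. We say that $f$ has \emph{exponential shrinking} if there are a saddle point $p$ and constants $r,C>0$ and $\theta<1$ such that
\begin{equation}\label{eq:ES}
\diam f^{-n}(W^u_r(x))\le C\theta^n\qquad\text{for all }x\in W^s(p)\cap W^u(p)\text{ and }n\ge0 .
\end{equation}

\begin{theorem}\label{thm:tce}
Let $f$ be a H\'enon map with exponential shrinking and $|\Jac(f)|\le1$. Then $J=J^\star$. If $|\Jac(f)|<1$, then $f$ has finitely many sinks, and their basins contain $K\setminus J$.
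\end{theorem}

Quasi-expansion implies \eqref{eq:ES}. The one-dimensional theory suggests that \eqref{eq:ES} is much weaker, but we do not construct an example separating the two conditions.

All these results meet the same obstacle, which is pointed out in \cite{BD}. The hypotheses control the pieces of $W^u(p)$ that pass through homoclinic points, but $W^u(p)$ might return close to $J^\star$ along other pieces. In \cite{GP} the analogous difficulty is handled with Wiman's theorem, and in \cite{D2} with unstable holonomy and the disconnectedness of stable slices. We use a maximum principle. A piece without homoclinic points is disjoint from all the local unstable manifolds through $J^\star$, so an average of their logarithmic potentials is harmonic on it. With the right average, this shows that a piece passing near $x\in J^\star$ must follow $W^u(x)$ with definite harmonic measure. But $G^+$ is harmonic on the piece, while it is not harmonic on $W^u(x)$ near $x$, and this gives a contradiction.

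Section \ref{sec:quasi} collects background. In section \ref{sec:tubes} we study how unstable manifolds accumulate on each other, and section \ref{sec:crossing} contains the maximum principle argument. Theorems \ref{thm:main} and \ref{thm:tce} are proved in section \ref{sec:main}, Theorem \ref{thm:fatou} in section \ref{sec:fatou}, and Theorem \ref{thm:john} in section \ref{sec:john}.

\section{Quasi-expanding H\'enon maps}\label{sec:quasi}

\noindent{\bf H\'enon maps.} A H\'enon map $f$ is a finite composition of maps $(x,y)\mapsto(P(x)-\delta y,x)$ with $\deg P\ge2$ and $\delta\ne0$. We write $d$ for its degree. It is \emph{dissipative} if $|\Jac(f)|<1$ and \emph{conservative} if $|\Jac(f)|=1$. The inverse is conjugate to a H\'enon map, so each statement below has a counterpart for $f^{-1}$. We write $\D_r=\{|\zeta|<r\}$ and $\D=\D_1$.

Passing to an iterate affects neither our hypotheses nor our conclusions. We therefore fix a saddle \emph{fixed} point $p$, taken to be the point in \eqref{eq:ES} when that condition is assumed. Let $H=W^s(p)\cap W^u(p)$ be its set of homoclinic points. Components of subsets of stable and unstable manifolds are always taken in the intrinsic topology. We will use the following known facts.

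\begin{itemize}
\item[(H1)] The Green's functions $G^\pm=\lim d^{-n}\log^+\|f^{\pm n}\|$ are plurisubharmonic and locally H\"older continuous. They vanish exactly on $K^\pm$, are pluriharmonic elsewhere, and satisfy $G^\pm\circ f^{\pm1}=dG^\pm$. The function $\max(G^+,G^-)$ is proper. See \cite{BS1,FS}.
\item[(H2)] $W^s(p)$ is a dense subset of $J^+$, $W^u(p)$ is a dense subset of $J^-$, and $H$ is a dense subset of $J^\star$. See \cite{BS2} and \cite[\S9]{BLS}.
\item[(H3)] A holomorphic disk on which $G^+$ is not harmonic has a transverse intersection with $W^s(p)$. See \cite[\S9]{BLS} and \cite[Lemma 5.1]{DL1}.
\item[(H4)] If $f$ is dissipative, then $K^-$ has volume zero, so $K^-=J^-$. If $f$ is conservative, then $K^+$ and $K^-$ have the same interior. See \cite{FM}. In both cases $J^+\cap K^-=J$.
\item[(H5)] If $f$ is dissipative, then every invariant probability measure on $J$ is supported in $J^\star$. See \cite[Theorem 1.1]{D1}.
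\end{itemize}

\noindent{\bf Quasi-expansion.} Call a holomorphic map $\psi:\C\to\C^2$ \emph{normalized} if $\psi(0)\in J^\star$ and $\max_{|\zeta|\le1}G^+\circ\psi=1$.

\begin{definition}
A H\'enon map $f$ is \emph{quasi-expanding} if the normalized injective parametrizations $\psi:\C\to W^u(q)$ with $\psi(0)=q$, where $q$ runs over the saddle points, form a normal family. It is \emph{quasi-contracting} if $f^{-1}$ is quasi-expanding, and \emph{quasi-hyperbolic} if it is both.
\end{definition}

The next statement gathers results from \cite{BS8}, \cite[\S\S1--2]{BGS} and \cite[\S\S2--3]{GP}.

\begin{proposition}\label{prop:family}
Let $f$ be quasi-expanding. Through each $x\in J^\star$ passes an injectively immersed copy $W^u(x)\subset J^-$ of $\C$, which for a saddle point is the usual unstable manifold. Any two of these curves are equal or disjoint. Let $\Psi$ be the family of all their normalized injective parametrizations, and let $\hPsi$ be its closure. There are constants $m\ge1$ and $1<\kappa\le\kappa'$ such that the following hold.
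\begin{itemize}
\item[(i)] The family $\hPsi$ is compact.
\item[(ii)] Every $\psi\in\hPsi$ has the form $\xi\circ h$, where $\xi\in\Psi$ parametrizes $W^u(\psi(0))$ and $h$ is a polynomial with $1\le\deg h\le m$.
\item[(iii)] For every $\psi\in\hPsi$ there are $\psi_1\in\hPsi$ and $\lambda$ with $\kappa\le|\lambda|\le\kappa'$ such that $f\circ\psi(\zeta)=\psi_1(\lambda\zeta)$. Every $\psi_1\in\hPsi$ arises in this way.
\end{itemize}
\end{proposition}

Iterating (iii) gives, for $\psi\in\hPsi$, $n\geq0$ and $R>0$,
\begin{equation}\label{eq:growth}
\max_{|\zeta|\le\kappa^{-n}}G^+\circ\psi\ge d^{-n},\qquad
\max_{|\zeta|\le\kappa^{n}}G^+\circ\psi\le d^{n},
\end{equation}
\begin{equation}\label{eq:shrink}
\diam f^{-n}(\psi(\D_R))\le C_R\,\kappa^{-n}.
\end{equation}
By \eqref{eq:growth}, $G^+$ is not harmonic on any neighborhood of $x\in J^\star$ in $W^u(x)$.

Since $\hPsi$ is compact and contains no constant map, there is $r>0$ such that each $\psi\in\hPsi$ satisfies $\|\psi-\psi(0)\|>r$ on some circle $\{|\zeta|=\rho\}$ with $\rho<1$. Hence
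\begin{equation}\label{eq:local}
W^u_r(x)\subset\psi(\D)\qquad\text{for }x\in H\text{ and }\psi\in\Psi\text{ with }\psi(0)=x .
\end{equation}
Together with \eqref{eq:shrink}, this shows that quasi-expansion implies exponential shrinking.

\section{Unstable manifolds in a tube}\label{sec:tubes}

In this section $f$ is quasi-expanding. Let $x\in J^\star$, let $\xi:\C\to W^u(x)$ be an injective parametrization with $\xi(0)=x$, and let $R>0$. A \emph{tube} around $W^u(x)$ is a system of holomorphic coordinates $(s,t)$, defined near the closure of
\[
\wt T=\{|s|<2,\ |t|<1/2\},
\]
in which $\xi(Rs)=(s,0)$. We call $\{t=0\}\cap\wt T$ the \emph{core}, and put $T=\wt T\cap\{|s|<1\}$.

Tubes exist for every $R$. Indeed, take an entire map $v:\C\to\C^2$ with $\det(\xi',v)=1$, and use $(s,t)\mapsto\xi(Rs)+\varepsilon t\,v(Rs)$ for small $\varepsilon$. If a disk crosses the core transversally at $(s_0,0)$, we can arrange that it contains $\{s=s_0\}$ by replacing $s$ with $s-a(t)$ and making the tube thinner.

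For $\psi\in\hPsi$ with $\psi(0)\in T$, let $Q_\psi$ and $\wt Q_\psi$ be the components of $\psi^{-1}(T)$ and $\psi^{-1}(\wt T)$ that contain $0$. Put $V_\psi=\psi(Q_\psi)$ and $\wt V_\psi=\psi(\wt Q_\psi)$. Since polynomials are proper maps, Proposition \ref{prop:family}(ii) shows that $V_\psi$ and $\wt V_\psi$ are components of $W^u(\psi(0))\cap T$ and $W^u(\psi(0))\cap\wt T$. So two curves $\wt V_\psi$ are equal or disjoint, and the core is one of them.

These curves need not be graphs over the core. The next lemma replaces the $\lambda$-lemma in this situation.

\begin{lemma}\label{lem:tube}
There is a constant $C_0$, depending only on $m$, with the following property. Let $x'\in J^\star\cap T$ lie on the core of a tube. Then for all $\psi\in\hPsi$ with $\psi(0)$ close enough to $x'$:
\begin{itemize}
\item[(i)] $\wt Q_\psi$ is a topological disk contained in a fixed disk $\D_{R'}$, and $s\circ\psi:\wt Q_\psi\to\D_2$ is proper of degree at most $m$. Moreover $\sup_{\wt V_\psi}|t|\to0$ as $\psi(0)\to x'$.
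\item[(ii)] Every positive harmonic function $v$ on $\wt Q_\psi$ satisfies $C_0^{-1}v(0)\le v\le C_0v(0)$ on $Q_\psi$.
\end{itemize}
\end{lemma}

\begin{proof}
By compactness it suffices to prove (i) along a sequence $\psi_k\to\psi$ with $\psi(0)=x'$. As $W^u(x')=W^u(x)$, we have $\psi=\xi\circ h$ with $1\le\deg h\le m$. Take $a>2$ close to $2$, and let $Q$ be the component of $\{|h|<aR\}$ that contains $0$. Uniformly on $\overline Q$ we have $s\circ\psi_k\to h/R$ and $t\circ\psi_k\to0$. For large $k$ it follows that $|s\circ\psi_k|>2$ on $\partial Q$, and that $\wt Q_{\psi_k}$ is a component of $\{\zeta\in Q:|s\circ\psi_k|<2\}$. Rouch\'e's theorem and the maximum principle give (i).

For (ii), identify $\wt Q_\psi$ conformally with $\D$. Then $\frac12 s\circ\psi$ is a Blaschke product with at most $m$ factors, and at each point of $Q_\psi$ one of the factors has modulus less than $2^{-1/m}$. So the connected set $Q_\psi$ is covered by $m$ hyperbolic disks whose radius depends only on $m$. Its hyperbolic diameter is therefore bounded in terms of $m$, and Harnack's inequality applies.
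\end{proof}

For $\psi$ as in the lemma we define
\[
P_\psi(s,t)=\prod_\zeta\big(t-t(\psi(\zeta))\big),
\]
where $\zeta$ runs over the solutions of $s(\psi(\zeta))=s$ in $Q_\psi$, counted with multiplicity. This is a holomorphic function on $T$ with zero set $V_\psi$. It has at most $m$ factors, each of modulus less than $1$. We define $\wt P_\psi$ on $\wt T$ in the same way, using $\wt Q_\psi$.

If $\wt V_\psi$ is not the core, then $\log(1/|t\circ\psi|)$ is a positive harmonic function on $\wt Q_\psi$. Whether or not it is the core, we get
\begin{equation}\label{eq:holder}
|t|\le|t(\psi(0))|^{1/C_0}\quad\text{on }V_\psi .
\end{equation}

\begin{lemma}\label{lem:disk}
Let $x\in J^\star$, and let $\phi:\D\to K^-$ be holomorphic with $\phi(0)\in W^u(x)$. Then near $0$ we have $\phi=\xi\circ h$ for a holomorphic function $h$. If moreover $\phi(0)\in J^\star$ and $\phi$ is not constant, then $\phi(\D)\not\subset K^+$. In particular $J^\star$ contains no holomorphic disk.
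\end{lemma}

\begin{proof}
Take a tube around $W^u(x)$ such that $\phi(0)$ lies in $T$ and on the core. Suppose that $t\circ\phi$ does not vanish identically near $0$. By (H2) there are $\psi_k\in\Psi$ with $\psi_k(0)\in H$ and $\psi_k(0)\to x$. Along a subsequence $P_{\psi_k}\to t^j$ for some $j\geq1$. By Hurwitz's theorem, $P_{\psi_k}\circ\phi$ has an isolated zero $\zeta_k$ near $0$ when $k$ is large. Fix such a $k$. Then $\phi(\zeta_k)\in V_{\psi_k}\subset W^u(p)$.

By (H1) the maps $f^{-n}\circ\phi$, $n\ge0$, are locally uniformly bounded, hence equicontinuous. Since $f^{-n}(\phi(\zeta_k))\to p$, there are a neighborhood $U$ of $\zeta_k$ and an integer $n_0$ such that $f^{-n}(\phi(U))$ is close to $p$ for all $n\ge n_0$. So $f^{-n_0}(\phi(U))$ lies in the local unstable manifold of $p$, and $\phi$ maps a neighborhood of $\zeta_k$ into $V_{\psi_k}$. This is impossible, as the zero $\zeta_k$ is isolated.

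Thus $t\circ\phi\equiv0$ near $0$, which is the first claim. A non-constant $h$ is an open map, so the second claim follows from \eqref{eq:growth}.
\end{proof}

\section{Crossing points}\label{sec:crossing}

Let $f$ be any H\'enon map. For an open set $T\subset\C^2$, let $X(T)$ be the union of the components of $W^u(p)\cap T$ that contain no homoclinic point. By (H3), $G^+$ is harmonic on each of these components.

\begin{definition}
A point $x\in J^\star$ is a \emph{crossing point} if it has arbitrarily small open neighborhoods $T$ such that $x\notin\overline{X(T)}$.
\end{definition}

Crossing points can be recognized by the existence of barriers.

\begin{lemma}\label{lem:barrier}
Let $(s,t)$ be holomorphic coordinates centered at $x\in J^\star$, defined near the closure of $T=\{|s|<1,\ |t|<1/2\}$. Assume that $G^+(s,0)$ does not vanish identically near $s=0$. Suppose there is $c>0$ such that for every $\eta>0$ there is a function $u:X(T)\to[0,1]$ with the following properties:
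\begin{itemize}
\item[(a)] $u$ is harmonic on each component of $X(T)$;
\item[(b)] $u\le\eta$ on $X(T)\cap\{|t|\ge\eta\}$;
\item[(c)] $u>c$ at all points of $X(T)$ close enough to $x$.
\end{itemize}
Then $x\notin\overline{X(T)}$.
\end{lemma}

\begin{proof}
Let $g(s)=G^+(s,0)$. By the maximum principle, the open set $\{g>0\}$ meets every circle $\{|s|=\rho\}$ with $0<\rho<1$. So for every small $a>0$ there is a finite union $F\subset\{g>0\}\cap\D$ of closed disks that meets all these circles with $a\le\rho\le1/2$. Let $\sigma$ be the continuous function on $\overline\D$ that is $0$ on $F$, is $1$ on $\partial\D$, and is harmonic elsewhere. By Beurling's projection theorem \cite[\S III.9]{GM}, we can choose $a$ so small that $\sigma(0)<c/3$.

Next choose $M>0$ and $0<\eta<\min(c/3,1/4)$ such that $MG^+\ge1$ on $F\times\overline\D_{2\eta}$. Let $u$ be the function given for this $\eta$, and put
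\[
v=u-\sigma(s)-MG^+ .
\]
Let $Z$ be a component of $X(T)\cap\big((\D\setminus F)\times\D_{2\eta}\big)$, viewed as a domain in $W^u(p)\cong\C$. The function $v$ is harmonic and bounded above on $Z$. At a finite boundary point of $Z$ we have $|s|=1$, or $s\in F$, or $|t|=2\eta$. The upper limit of $v$ is at most $0$ in the first two cases, and at most $\eta$ in the third.

Since $W^u(p)$ is unbounded in $\C^2$, the complement of $Z$ in $\C$ has interior. So the point at infinity can be ignored in the maximum principle, and $v\le\eta<c/3$ on $Z$. On the other hand, $v>2c/3$ at every point of $X(T)$ close enough to $x$, because $\sigma(0)<c/3$ and $G^+(x)=0$. Hence there are no such points.
\end{proof}

We will construct barriers in two situations. The first uses a fact from potential theory, for which our reference is \cite{Ra}.

\begin{lemma}\label{lem:equilibrium}
Let $\gamma\ge0$ be continuous and subharmonic near $0\in\C$, and harmonic where it is positive. Suppose that $0\in E:=\partial\{\gamma=0\}$. Then for every small $\rho>0$ there are a non-atomic probability measure $\nu$ on $E\cap\overline\D_\rho$ and a finite constant $I\ge\log(1/\rho)$ such that
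\[
\int\log\frac1{|t-\alpha|}\,d\nu(\alpha)\le I\quad\text{for all }t\in\C,\qquad\text{with equality at }t=0 .
\]
\end{lemma}

\begin{proof}
We first show that $E$ is not thin at $0$. Otherwise there is a subharmonic function $v$ near $0$ such that $v(0)=0$ and $v\le-1$ on $E\setminus\{0\}$ near $0$. Moreover, arbitrarily small circles $\{|t|=\varepsilon\}$ miss $E$, see \cite[\S5.4]{Ra}. On such a circle either $\gamma\equiv0$ or $\gamma>0$, and the first option contradicts $0\in E$. So $v-M\gamma\le-1$ on the circle when $M$ is large.

The function $v-M\gamma$ is subharmonic and bounded above on $\D_\varepsilon\setminus E$. Its boundary values are at most $-1$, except possibly at $0$. Hence $v-M\gamma\le-1$ on $\D_\varepsilon\setminus\{0\}$. This contradicts $\limsup_{t\to0}v(t)=v(0)=0$.

Thus $E\cap\overline\D_\rho$ is not thin at $0$, and in particular it is not polar. Let $\nu$ be its equilibrium measure and $e^{-I}\le\rho$ its capacity. By Frostman's theorem the potential of $\nu$ is at most $I$ everywhere. It equals $I$ on $E\cap\overline\D_\rho$ outside an $F_\sigma$ polar set. Such a polar set is thin at $0$, so the potential equals $I$ at $0$.
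\end{proof}

\begin{proposition}\label{prop:crossQE}
If $f$ is quasi-expanding, then every $x\in J^\star$ is a crossing point.
\end{proposition}

\begin{proof}
Take an arbitrarily small tube around $W^u(x)$. By \eqref{eq:growth} and (H3), the core meets $W^s(p)$ transversally at a point $x'=(s_0,0)$ with $|s_0|<1$. We may assume that $\{s=s_0\}\subset W^s(p)$.

\smallskip
\emph{Step 1: a family of leaves.} If $\psi(0)\in H$ tends to $x$, then by Lemma \ref{lem:tube} the curves $V_\psi\subset W^u(p)$ meet $\{s=s_0\}$ at homoclinic points that tend to $x'$. So $x'\in J^\star$. Let $\gamma(t)=G^-(s_0,t)$ and $E=\partial\{\gamma=0\}$. By Lemma \ref{lem:disk}, $\gamma$ does not vanish identically near $0$, so $0\in E$. By (H3) for $f^{-1}$, each point $(s_0,\alpha)$ with $\alpha\in E$ is a limit of homoclinic points, and therefore lies in $J^\star$.

Let $\rho$ be small, and let $\nu$ and $I$ be given by Lemma \ref{lem:equilibrium}. For $\alpha\in E\cap\overline\D_\rho$ choose $\psi_\alpha\in\hPsi$ with $\psi_\alpha(0)=(s_0,\alpha)$. Since $\hPsi$ is compact, the choice can be made Borel in $\alpha$. We write $V_\alpha$, $\wt V_\alpha$, $P_\alpha$ and $\wt P_\alpha$ for the associated objects, and define
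\[
w(z)=\int\log\frac1{|P_\alpha(z)|}\,d\nu(\alpha),\qquad z\in T .
\]
The integrand is positive. It is measurable because $\log(1/|P_\psi(z)|)$ is lower semicontinuous in $\psi$.

No curve $V_\alpha$ meets $X(T)$. Otherwise $V_\alpha$ would be a component of $W^u(p)\cap T$ contained in $X(T)$, whereas $G^+$ is not harmonic on $V_\alpha$. So the integrand is harmonic on the components of $X(T)$.

\smallskip
\emph{Step 2: estimates near $x$ and away from the core.} By \eqref{eq:holder} we have $|t|\le|\alpha|^{1/C_0}$ on $V_\alpha$. Hence $|P_\alpha(x)|\le|\alpha|^{1/C_0}$, and $w(x)\ge I/C_0$. By Fatou's lemma,
\begin{equation}\label{eq:w1}
\liminf_{z\to x}w(z)\ge I/C_0 .
\end{equation}
If $\rho^{1/C_0}\le\eta/2$, the same bound on $V_\alpha$ gives
\begin{equation}\label{eq:w2}
w\le m\log(2/\eta)\quad\text{on }T\cap\{|t|\ge\eta\}.
\end{equation}

\emph{Step 3: an upper bound.} Fix $z=(s,t)\in X(T)$. Let $r_\alpha>0$ be the distance from $t$ to the set of roots of $P_\alpha(s,\cdot)$, so that $|P_\alpha(z)|\ge r_\alpha^m$. We claim that
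\begin{equation}\label{eq:compare}
r_\beta\le2r_\alpha\quad\Longrightarrow\quad
\log\frac1{3r_\alpha}\le C_0\log\frac1{|\wt P_\beta(s_0,\alpha)|}.
\end{equation}
If $\wt V_\alpha=\wt V_\beta$, the right hand side is infinite. Otherwise the two curves are disjoint, and $\log(1/|\wt P_\beta\circ\psi_\alpha|)$ is a positive harmonic function on $\wt Q_{\psi_\alpha}$. Some root of $P_\alpha(s,\cdot)$ lies within $3r_\alpha$ of a root of $\wt P_\beta(s,\cdot)$, so $|\wt P_\beta|\le3r_\alpha$ at some point of $V_\alpha$. Lemma \ref{lem:tube}(ii) now gives \eqref{eq:compare}.

The polynomial $\wt P_\beta(s_0,\cdot)$ is monic of degree at most $m$. So for every $\beta$, Lemma \ref{lem:equilibrium} gives
\[
\int\log\frac1{|\wt P_\beta(s_0,\alpha)|}\,d\nu(\alpha)\le mI .
\]
Choose $\beta_k$ with $r_{\beta_k}\to\inf_\beta r_\beta$. For each $\alpha$ we have $r_{\beta_k}\le2r_\alpha$ when $k$ is large. By \eqref{eq:compare} and Fatou's lemma,
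\begin{equation}\label{eq:w3}
w(z)\le m\int\log\frac1{r_\alpha}\,d\nu(\alpha)\le m\log3+m^2C_0I\le2m^2C_0I ,
\end{equation}
where the last inequality holds for small $\rho$.

\smallskip
Now put $u=w/(2m^2C_0I)$. By \eqref{eq:w3}, $u$ maps $X(T)$ to $[0,1]$. As a finite integral of positive harmonic functions, it satisfies (a). By \eqref{eq:w1} it satisfies (c) with $c=1/(4m^2C_0^2)$, which does not depend on $\rho$. Since $I\to\infty$ as $\rho\to0$, \eqref{eq:w2} gives (b) for any prescribed $\eta$. Lemma \ref{lem:barrier} completes the proof.
\end{proof}

The second construction needs no hypothesis on the map.

\begin{proposition}\label{prop:crossPesin}
Let $f$ be any H\'enon map, and let $\nu$ be an ergodic probability measure on $J^\star$ with one positive and one negative Lyapunov exponent. Then $\nu$-almost every point is a crossing point.
\end{proposition}

\begin{proof}
We use Pesin charts and the graph transform, see \cite{KM} and \cite{BLS}. For almost every $y$, the function $G^+$ does not vanish identically near $y$ in $W^u_{\rm loc}(y)$. Otherwise the iterates $f^n$ would be bounded on a disk tangent to the unstable direction, and Cauchy's estimate would rule out a positive exponent. Likewise $G^-$ does not vanish identically near $y$ in $W^s_{\rm loc}(y)$.

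For $b>0$, let $Y$ be the set of points $y$ with the following two properties. First, the chart at $y$ has size at least $b$ and distortion at most $1/b$. Second, it contains a disk $\Delta_y$ of radius $b$, centered on $W^s_{\rm loc}(y)$ and parallel to the unstable axis, on which $G^-\ge b$. Fix $b$ so small that $\nu(Y)>0$.

For almost every $x$ we have $f^{-n}(x)\in Y$ for infinitely many $n$. For these $n$, apply the graph transform to $\Delta_{f^{-n}(x)}$ along the orbit. The radius of the graph grows exponentially while the size of the charts varies slowly, so after a bounded number of steps the graph crosses the chart. From then on it keeps crossing, and its distance to the local unstable manifold decays exponentially.

Take coordinates $(s,t)$ on an arbitrarily small neighborhood $T$ of $x$, as in Lemma \ref{lem:barrier}, with $\{t=0\}\subset W^u_{\rm loc}(x)$. We have found $\chi>0$ and, for infinitely many $n$, holomorphic graphs $t=\varphi_n(s)$ over $\D$ such that
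\[
|\varphi_n|\le e^{-\chi n},\qquad G^-(s,\varphi_n(s))\ge bd^{-n}.
\]
Since $G^-$ is H\"older continuous, there is a constant $C$ such that $|t-\varphi_n(s)|\ge e^{-Cn}$ on $K^-\cap T$ for these $n$. As $X(T)\subset K^-$, the function
\[
u=\frac1{Cn}\log\frac1{|t-\varphi_n(s)|}
\]
satisfies the conditions of Lemma \ref{lem:barrier} with $c=\chi/(2C)$, once $n$ is large in terms of $\eta$.
\end{proof}

\section{Proof of the main theorem}\label{sec:main}

Theorems \ref{thm:main} and \ref{thm:tce} both follow from the next criterion, which requires no rate of shrinking.

\begin{theorem}\label{thm:criterion}
Let $f$ be a H\'enon map. Suppose that
\[
\sup_{x\in H}\diam f^{-n}(W^u_r(x))\to0
\]
for some $r>0$, and that every non-empty compact invariant subset of $J^\star$ contains a crossing point. Let $A$ be the closure of $\bigcup_{x\in H}W^u_r(x)$. Then:
\begin{itemize}
\item[(i)] $A$ is a neighborhood of $J^\star$ in $J^-$.
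\item[(ii)] $J=J^\star$.
\item[(iii)] If $f$ is dissipative, then it has finitely many sinks, and their basins contain $K\setminus J$.
\item[(iv)] If $|\Jac(f)|\le1$, then every point of $J^-$ that is not a sink has a backward iterate in $A$.
\end{itemize}
\end{theorem}

\begin{proof}
The set $A$ is compact, and $J^\star\subset A\subset J^-$. By the first hypothesis, $f^{-n}(A)$ tends to $J^\star$ uniformly, and $f^{-n}(A)\subset A$ for all large $n$.

(i) Let $B$ be the set of points of $J^\star$ of which $A$ is not a neighborhood in $J^-$. It is compact, and $f^n(B)\subset B$ for all large $n$. So if $B$ is not empty, it contains an $\omega$-limit set, and hence a crossing point $x$.

Take a neighborhood $T$ of $x$ with $\diam T<r$ and $x\notin\overline{X(T)}$. If $z\in W^u(p)$ is close to $x$, then its component in $W^u(p)\cap T$ contains a point $y\in H$. Thus $z\in W^u_r(y)\subset A$. Since $W^u(p)$ is dense in $J^-$, the set $A$ is a neighborhood of $x$ in $J^-$. This contradicts $x\in B$.

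(ii) Choose a bounded open neighborhood $N$ of $J^\star$ in $\C^2$ with $\overline N\cap J^-\subset A$. The set
\[
\mathcal A=\{z\in J^-:\dist(f^{-n}(z),J^\star)\to0\}
\]
is invariant and contains $A$, so by (i) it is open in $J^-$. Hence $L=(K\cap J^-)\setminus\mathcal A$ is compact, invariant and disjoint from $\overline N$.

If infinitely many forward iterates of a point $z$ lie in $A$, then $z\in J^\star$. So for $z\in(K\cap J^-)\setminus J^\star$, the invariant set $\omega(z)$ misses $N$, and therefore misses $\mathcal A$. That is,
\begin{equation}\label{eq:omega}
\omega(z)\subset L\qquad\text{for all }z\in(K\cap J^-)\setminus J^\star .
\end{equation}
As $J^+$ is closed and invariant, it now suffices to show that $L\cap J^+=\emptyset$. If $|\Jac(f)|>1$ this follows from (H5) for $f^{-1}$, because $L\cap J^+$ is a compact invariant subset of $J\setminus J^\star$.

Assume that $|\Jac(f)|\le1$. Suppose that $z_k\to z\in L$, and that the forward orbit of each $z_k$ enters $N$, for the first time at time $n_k$. Then $n_k\to\infty$. Let $y\in\overline N$ be a limit point of $f^{n_k}(z_k)$. We have $G^-(y)=0$, and $f^{-j}(y)\notin N$ for all $j\ge1$. So $y\notin A$, and therefore
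\begin{equation}\label{eq:entry}
y\in K^-\setminus J^- .
\end{equation}
If $z\in L\cap J^+$, then by (H2) we can take $z_k\in W^s(p)$. This gives $y\in J^+\cap K^-=J$, contradicting \eqref{eq:entry}. So $L\cap J^+=\emptyset$.

(iii) If $f$ is dissipative, then \eqref{eq:entry} is impossible by (H4). So $L$ has a neighborhood $U$ such that the forward orbit of $\overline U$ misses $N$. We take for $U$ a finite union of balls with closure in the interior of $K^+$.

If $z_k\in\overline U$ and $n_k\to\infty$, then the sequence $f^{n_k}(z_k)$ is bounded. Its limit points lie in $K$ and have backward orbits that miss $N$, so they lie in $L$. Thus $f^n(\overline U)$ tends to $L$ uniformly, and some iterate of $f$ maps each component of $U$ to a relatively compact subset of a component. On a periodic component the return map strictly contracts the Kobayashi metric, so it has an attracting fixed point that attracts the whole component. Since $L\subset U$ and $f(L)=L$, the set $L$ consists of finitely many sinks. Conversely every sink lies in $L$. The claim now follows from \eqref{eq:omega}.

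(iv) Let $z\in J^-\setminus\mathcal A$. Its backward orbit is bounded and accumulates only on $L$. In the dissipative case this means that $z\in f^n(U)$ for all large $n$, so $z\in L$ is a sink. In the conservative case $K\cap J^-=J$ by (H4), so $L\subset J^+$. Then $L$ is empty, and there is no such $z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The maps $f$ and $f^{-1}$ have the same sets $J$ and $J^\star$, so we may assume that $f$ is quasi-expanding. The hypotheses of Theorem \ref{thm:criterion} hold by \eqref{eq:shrink}, \eqref{eq:local} and Proposition \ref{prop:crossQE}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tce}]
Let $x\in J^\star$. Choose $x_k\in H$ tending to $x$, and $y_k\in W^u_r(x_k)$ at distance $r/2$ from $x_k$. A limit point $y$ of the $y_k$ satisfies $y\ne x$ and $\|f^{-n}(x)-f^{-n}(y)\|\le C\theta^n$ for all $n\geq 0$. By the Pesin unstable manifold theorem \cite{Ru}, it follows that every ergodic measure on $J^\star$ has a positive exponent. The exponents add up to $\log|\Jac(f)|\le0$, so the other one is negative.

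Every non-empty compact invariant set carries an ergodic measure. So the second hypothesis of Theorem \ref{thm:criterion} holds by Proposition \ref{prop:crossPesin}, and the first holds by \eqref{eq:ES}.
\end{proof}

For a quasi-expanding map, \eqref{eq:local} gives $A\subset\bigcup_{\psi\in\hPsi}\psi(\overline\D)$. This has the following consequence.

\begin{corollary}\label{cor:leaves}
Let $f$ be quasi-expanding. Every point of $J^-$ close enough to $J$ lies on $W^u(x)$ for some $x\in J$. If $|\Jac(f)|\le1$, the same is true for every point of $J^-$ that is not a sink.
\end{corollary}

\section{The Fatou set}\label{sec:fatou}

In this section $f$ is quasi-hyperbolic and $|\Jac(f)|\le1$. We write $\hPsi^u$ and $\hPsi^s$ for the families given by Proposition \ref{prop:family} for $f$ and $f^{-1}$, and take the same $\kappa$ for both.

If $z\in J^+$, then $\omega(z)\subset J^+\cap K^-=J$. By Corollary \ref{cor:leaves} for $f^{-1}$, a forward iterate of $z$ lies on a stable manifold, so $z\in W^s(x)$ for some $x\in J$. Together with Corollary \ref{cor:leaves} for $f$, this proves Theorem \ref{thm:fatou}(ii).

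The other two parts rest on a rescaling lemma. It plays the role of the passage from small to large scale in one dimension.

\begin{lemma}\label{lem:rescale}
Let $x\in J$, and let $\phi:\D\to\C^2$ be an affine disk that is transverse to $W^s(x)$ at $z=\phi(0)$. Then there are $\rho_k\to0$ and $n_k\to\infty$ such that the maps $\zeta\mapsto f^{n_k}(\phi(\rho_k\zeta))$ converge locally uniformly on $\D$ to a non-constant map $\phi_\infty:\D\to K^-$ with $\phi_\infty(0)\in J$.
\end{lemma}

\begin{proof}
We first note that there is $\varepsilon>0$ such that, for every $\psi\in\hPsi^u$, the set $\psi(\D)$ contains a point of $J$ at distance more than $2\varepsilon$ from $\psi(0)$. Indeed, the Laplacian of the continuous function $G^+\circ\psi$ is non-zero on $\D$ and has no atoms. Its support is mapped into $J$, and contains a point $\zeta\in\D$ with $\psi(\zeta)\ne\psi(0)$. For nearby $\psi$ the support still contains a point near $\zeta$, so the claim follows by compactness.

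Apply this at $f^n(x)$ and use \eqref{eq:shrink}. We obtain points $y_n\in J$ with
\[
\|y_n-x\|\le C\kappa^{-n},\qquad\|f^n(y_n)-f^n(x)\|>2\varepsilon .
\]

Take a tube around $W^s(x)$ in which $z=(s_0,0)$ with $|s_0|<1$, and $\{s=s_0\}\subset\phi(\D)$. For large $n$, apply Lemma \ref{lem:tube} for $f^{-1}$ to a map $\psi\in\hPsi^s$ with $\psi(0)=y_n$. The curve $V_\psi$ contains a point $z_n=(s_0,t_n)$, and \eqref{eq:holder} gives $|t_n|\le C'\kappa^{-n/C_0}$.

Since $z_n\in\psi(\D_{R'})$, the estimate \eqref{eq:shrink} for $f^{-1}$ shows that $\|f^n(z_n)-f^n(y_n)\|\to0$. Also $\|f^n(z)-f^n(x)\|\to0$. So for large $n$ the point $z_n\in\phi(\D)$ is exponentially close to $z$, while
\[
\|f^n(z_n)-f^n(z)\|>\varepsilon .
\]

Let $n(k)$ be the first $n\geq 0$ for which $f^n(\phi(\D_{2^{-k}}))$ is not contained in $B(f^n(z),\varepsilon)$. This sequence is non-decreasing and tends to infinity, and we have just shown that $n(k)=O(k)$. Hence there is $M$ such that $n(k+1)\le n(k)+M$ for infinitely many $k$. For these $k$ consider the uniformly bounded maps
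\[
\phi_k(\zeta)=f^{n(k)-1}(\phi(2^{-k}\zeta)),\qquad\zeta\in\D .
\]
For some $j\le M+1$, the set $f^j(\phi_k(\D_{1/2}))$ has diameter at least $\varepsilon$. So any limit $\phi_\infty$ of the $\phi_k$ is non-constant. Finally $G^-\circ\phi_\infty=0$, and $\phi_\infty(0)\in\omega(z)\subset J$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fatou}]
It remains to prove (i) and (iii).

(i) Let $\Omega$ be a component of the interior of $K^+$. Take a ball $B\subset\Omega$ whose boundary contains a point $z\in\partial\Omega\subset J^+$. By (ii), $z\in W^s(x)$ for some $x\in J$. Choose a complex line through $z$ that is tangent neither to $W^s(x)$ nor to $\partial B$. It meets $B$ in a round disk with $z$ on its boundary.

Apply Lemma \ref{lem:rescale} to this line. There is an open half-disk $D\subset\D$, with $0$ on its boundary, such that for each $\zeta\in D$ we have $\phi(\rho_k\zeta)\in\Omega$ when $k$ is large. Hence $\phi_\infty(D)\subset K$. By Lemma \ref{lem:disk}, $\phi_\infty$ maps a neighborhood of $0$ into $J^-$, and $J=J^\star$ contains no holomorphic disk. So there is $\zeta\in D$ with
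\[
\phi_\infty(\zeta)\in(K\cap J^-)\setminus J .
\]
If $f$ is conservative this contradicts (H4), so $K^+$ has empty interior. If $f$ is dissipative, then by Theorem \ref{thm:criterion}(iii) the point $\phi_\infty(\zeta)$ lies in the basin of one of the finitely many sinks. The basin is open and invariant, so it meets $\Omega$. As the iterates are normal on $\Omega$, the basin contains $\Omega$.

(iii) Suppose that $J^+$ has positive volume. By the theorems of Fubini and Lebesgue, some $z\in J^+$ is a density point of $J^+$ on both the horizontal and the vertical line through $z$. One of these lines is transverse to the stable manifold through $z$. Apply Lemma \ref{lem:rescale} to that line.

By Lemma \ref{lem:disk}, $G^+\circ\phi_\infty>0$ on some closed disk $D\subset\D$. Then $\phi(\rho_kD)$ is disjoint from $K^+$ for large $k$, which contradicts the density. So $J^+$ has volume zero. For $J^-$ we use (H4) in the dissipative case, and we apply the result to $f^{-1}$ in the conservative case.
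\end{proof}

\section{The John condition}\label{sec:john}

Let $f$ be quasi-expanding. For an injective parametrization $\xi$ of an unstable manifold, write $g=G^+\circ\xi$, $\Omega=\{g>0\}$ and $\varrho(\zeta)=\dist(\zeta,\partial\Omega)$. By Theorem \ref{thm:main} we have $\xi(\partial\Omega)\subset J=J^\star$.

We may replace $\xi$ by $f^n\circ\xi$, which multiplies $g$ by $d^n$, and we may change the affine coordinate. Neither operation affects the statement of Theorem \ref{thm:john}. Using them, any pair $(\xi,\zeta)$ with $\zeta\in\Omega$ can be put in \emph{standard position}:
\[
\xi\in\Psi,\qquad 1\le g(\zeta)<d,\qquad\varrho(\zeta)=|\zeta| .
\]

\begin{lemma}\label{lem:standard}
There is a constant $R$ such that $1\le|\zeta|\le R$ for every pair in standard position.
\end{lemma}

\begin{proof}
The lower bound holds because $g<1$ on $\D$. Suppose that there are pairs $(\xi_k,\zeta_k)$ in standard position with $|\zeta_k|\to\infty$. By Proposition \ref{prop:family}(iii) we can write $f^{-n_k}\circ\xi_k(\zeta)=\psi_k(\lambda_k\zeta)$, where $\psi_k\in\hPsi$, $n_k\to\infty$, and $a_k=\lambda_k\zeta_k$ satisfies $1\le|a_k|\le\kappa'$. Passing to a subsequence, $\psi_k\to\psi$ and $a_k\to a$.

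The function $G^+\circ\psi_k$ is positive and harmonic on the disk $\{|\zeta-a_k|<|a_k|\}$, and its value at the center tends to $0$. By Harnack's inequality, $\psi$ maps $\{|\zeta-a|<|a|\}$ into $K^+$. The image points are limits of points outside $K^+$, so they lie in $J^+\cap J^-=J^\star$. This contradicts Lemma \ref{lem:disk}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:john}]
Consider the compact set of pairs $(\psi,\zeta)\in\hPsi\times\overline\D_R$ with $1\le G^+(\psi(\zeta))\le d$. For such a pair, $G^+\circ\psi$ is unbounded on the component of $\{G^+\circ\psi>1/2\}$ that contains $\zeta$, by Liouville's theorem for subharmonic functions. So a polygonal path in this component joins $\zeta$ to a point where $G^+\circ\psi>d^2$. The same path, preceded by a short segment, works for nearby pairs. By compactness, the paths can be chosen with bounded length and at a definite distance from $\{G^+\circ\psi=0\}$.

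Combining this with Lemma \ref{lem:standard}, we obtain constants $L$ and $0<\varepsilon<1$ with the following property. Every $\zeta\in\Omega$ is joined to a point $\zeta'$ with $g(\zeta')=d\,g(\zeta)$ by a path of length at most $L\varrho(\zeta)$, along which $\varrho\ge\varepsilon\varrho(\zeta)$. Starting from $\zeta_0\in\Omega$ and repeating this step, we get a path $\gamma$ through points $\zeta_0,\zeta_1,\dots$ with $g(\zeta_j)=d^jg(\zeta_0)$. Put $\ell_j=\varrho(\zeta_j)$, so that $\ell_{j+1}\ge\varepsilon\ell_j$.

Fix $n$ with $\kappa^n-R>2nLR$. Given $i$, put $(\xi,\zeta_i)$ in standard position. Then $g(\zeta_{i+n})\ge d^n$, so $|\zeta_{i+n}|\ge\kappa^n$ by \eqref{eq:growth}. Hence
\[
2nLR<|\zeta_{i+n}-\zeta_i|\le L(\ell_i+\dots+\ell_{i+n-1}),
\]
and $\ell_j>2R\ge2\ell_i$ for some $j$ with $i<j<i+n$. The inequality $\ell_j\geq 2\ell_i$ does not depend on the coordinate. It follows that
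\[
\ell_j\ge\varepsilon^n\,2^{(j-i)/n-1}\,\ell_i\qquad\text{for all }i\le j .
\]
So the length of $\gamma$ up to $\zeta_{j+1}$ is at most a constant times $\ell_j$, while $\varrho\ge\varepsilon\ell_j$ between $\zeta_j$ and $\zeta_{j+1}$. This is the required estimate. In particular $\varrho\to\infty$ along $\gamma$, so $\gamma$ tends to infinity.
\end{proof}

Finally, let $f$ be dissipative with $J$ connected. By \cite{BS6}, the set $J^-\setminus K^+$ is laminated by disks. Each of them is the image of an injective holomorphic map $\phi$, defined on the right half-plane $\mathbb H$, with $G^+(\phi(w))=\operatorname{Re}w$. The \emph{external rays} are the images of the horizontal half-lines.

\begin{corollary}\label{cor:rays}
Let $f$ be quasi-expanding and dissipative, with $J$ connected. Then every external ray lands at a point of $J$.
\end{corollary}

\begin{proof}
After a vertical translation the ray is $\phi((0,\infty))$. By Corollary \ref{cor:leaves} and Lemma \ref{lem:disk}, $\phi$ lifts holomorphically to a single unstable manifold. So for each $n\geq0$ we can write $f^n(\phi(d^{-n}w))=\xi(h(w))$, where $h:\mathbb H\to\Omega$ is univalent and $(\xi,h(1))$ is in standard position.

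By Lemma \ref{lem:standard} and Koebe's theorems, $h([1/d,1])$ lies in a fixed disk $\D_{R'}$. By \eqref{eq:shrink}, the arc $\phi([d^{-n-1},d^{-n}])$ has diameter at most $C_{R'}\kappa^{-n}$. Hence $\phi(\tau)$ converges as $\tau\to0^+$, and the limit lies in $\partial K^+\cap J^-=J$.
\end{proof}

\end{document}
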